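\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{problem}{Problem}[section]

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\pair}{(\sphere,V)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Dthree}{\mathsf D_3}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rnbhd}[1]{\mathfrak N(#1)}
\newcommand{\cA}{\mathcal A}
\newcommand{\disk}{\mathcal D}

\numberwithin{equation}{section}

\title[Finite symmetry groups of handlebody-knots]{Finite symmetry groups of genus two handlebody-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

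\begin{document}

\begin{abstract}
By a theorem of Funayoshi-Koda, the genus two handlebody-knots with a finite symmetry group are the irreducible, atoroidal ones. We determine which groups arise: they are exactly the groups of order $1$, $2$, $3$, $4$ or $6$. Taking orientation into account, there are eleven possibilities, each realized by infinitely many hyperbolic handlebody-knots. Exactly six of them occur when the exterior contains an essential annulus, and if the annulus is unique or non-separating, the group embeds in $\Z_2\times\Z_2$. This solves a classification problem of Wang, and removes the uniqueness and slope hypotheses from his bound for type $3$-$3$ annuli.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Geometrization puts strong restrictions on the symmetries of a knot. For a torus knot or a hyperbolic knot, the symmetry group is finite, it can be realized by isometries of the $3$-sphere, and it is cyclic or dihedral; see Kawauchi \cite{Kaw}. We look for the counterpart of this picture in genus two.

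A \emph{handlebody-knot} $\pair$ is a handlebody $V$ in the oriented $3$-sphere $\sphere$; its genus is two unless we say otherwise. It is \emph{irreducible} if the exterior $E:=\overline{\sphere-V}$ has no essential disk, \emph{atoroidal} if $E$ has no incompressible torus, and \emph{cylindrical} if $E$ has an essential annulus. By Thurston's theorem, an irreducible, atoroidal handlebody-knot is either cylindrical or \emph{hyperbolic}, the latter meaning that $E$ has a hyperbolic metric with totally geodesic boundary. We write
\[
G:=\MCG\pair,\qquad G_+:=\MCG_+\pair
\]
for the \emph{symmetry group}, the group of isotopy classes of self-homeomorphisms of the pair, and for its subgroup of orientation-preserving classes. The handlebody-knot is \emph{chiral} if $G=G_+$. Funayoshi-Koda \cite{FunKod} show that $G$ is finite if and only if $\pair$ is irreducible and atoroidal, which raises the following problem.

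\begin{problem}\label{prob}
Which finite groups occur as $G$? Which of them occur when $\pair$ is cylindrical, and which when $E$ has only one essential annulus, up to isotopy?
\end{problem}

The last question is Problem $1.1$ of Wang \cite{Wan:rig}, and the first is recorded as open in \cite{BPW}, \cite{KOW:sym}. The known answers concern special classes. Wang \cite[Theorem $1.4$]{Wan:rig} proves that $G=G_+\leq\Z_2\times\Z_2$ when $E$ has a unique annulus of type $3$-$3$, in the sense of Koda-Ozawa \cite{KodOza}, and this annulus has a non-trivial boundary slope. Further classes are treated by Koda \cite{Kod}, Wang \cite{Wan:unk}, \cite{Wan:jsj} and Koda-Ozawa-Wang \cite{KOW:sym} by means of essential annuli, and by Bellettini-Paolini-Wang \cite{BPW} and Bellettini-Paolini-Paolini-Wang \cite{BPPW} by means of decomposing spheres. The groups tabulated in \cite{BPPW} are all subgroups of $\Z_2\times\Z_2$.

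We solve Problem \ref{prob} in full. Denote by $\Dthree$ the dihedral group of order $6$.

\begin{theorem}\label{teo:main}
A finite group is the symmetry group of a genus two handlebody-knot if and only if its order is $1$, $2$, $3$, $4$ or $6$. More precisely, if $\pair$ is irreducible and atoroidal, then $(G,G_+)$ is one of the eleven pairs
\begin{gather}
(1,1),\quad(\Z_2,\Z_2),\quad(\Z_2,1),\quad(\Z_2^2,\Z_2^2),\quad(\Z_2^2,\Z_2),\quad(\Z_4,\Z_2),\label{eq:six}\\
(\Z_3,\Z_3),\quad(\Z_6,\Z_6),\quad(\Z_6,\Z_3),\quad(\Dthree,\Dthree),\quad(\Dthree,\Z_3).\label{eq:five}
\end{gather}
Each pair is realized by infinitely many hyperbolic handlebody-knots.
\end{theorem}

An essential annulus rules out precisely the second row.

\begin{theorem}\label{teo:cyl}
The pairs $(G,G_+)$ realized by irreducible, atoroidal, cylindrical handlebody-knots are exactly the six in \eqref{eq:six}. If $E$ has a non-separating essential annulus, or has a unique essential annulus up to isotopy, then $G\leq\Z_2\times\Z_2$. Each of $1$, $\Z_2$, $\Z_2\times\Z_2$ occurs with a unique essential annulus.
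\end{theorem}

In particular, the bound $\Z_2\times\Z_2$ does not extend to all cylindrical handlebody-knots. For type $3$-$3$ annuli, whose definition and slope pair are recalled in Section \ref{subsec:threethree}, we have the following.

\begin{theorem}\label{teo:threethree}
Let $\pair$ be irreducible and atoroidal, and $A\subset E$ any type $3$-$3$ annulus, with slope pair $\{r_1,r_2\}$. Then $G\leq\Z_2\times\Z_2$. Moreover, $\pair$ is chiral unless $r_1=r_2=0$, and $G\leq\Z_2$ unless $r_1=r_2$.
\end{theorem}

This contains the first assertion of \cite[Theorem $1.4$]{Wan:rig}, without assuming that $A$ is unique. The second assertion there implies that $G\leq\Z_2$ when $A$ is unique and $r_1=r_2$ is a non-zero even integer. Section \ref{subsec:nonunique} shows that uniqueness cannot be dropped from that statement.

The upper bounds come from making the symmetries rigid. The Nielsen realization problem for handlebody-knots is posed by Wang in \cite{Wan:hopf} and solved there for simple Hopf handlebody-links. Classical tools settle it in the atoroidal case.

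\begin{theorem}\label{teo:nielsen}
Let $\pair$ be an atoroidal handlebody-knot of any genus greater than one, and $F\leq G$ a finite subgroup. After changing $V$ by a diffeomorphism of $\sphere$, there is a subgroup of $O(4)$ that preserves $V$ and maps isomorphically onto $F$.
\end{theorem}

Finite group actions on surfaces in $\sphere$ have been studied by Wang-Wang-Zhang-Zimmermann \cite{WWZZ} and Guo-Wang-Wang-Zhang \cite{GWWZ}. In particular, \cite{WWZZ} finds the largest order of an orientation-preserving action on a knotted surface, and given Theorem \ref{teo:nielsen}, the bound $\vert G_+\vert\leq 6$ can be read off from that work. We give a direct argument that includes orientation-reversing maps. Our hyperbolic examples rest on Myers' excellent $1$-manifolds \cite{Mye}; see Ikeda \cite{Ike} for earlier constructions of symmetric hyperbolic spatial graphs. To remove unwanted symmetries, we combine the short geodesic method of Kojima \cite{Koj} with the annulus twist of Osoinach \cite{Oso}. The cylindrical example with $(G,G_+)=(\Z_2^2,\Z_2)$ is quoted from \cite{Wan:jsj}; all the others are constructed here.

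Section \ref{sec:prelim} states the results we use. Section \ref{sec:rigidity} proves Theorem \ref{teo:nielsen} and shows that $G$ acts faithfully on $H_1(V)$. Theorem \ref{teo:main} is proved in Section \ref{sec:symmetry}, and Theorems \ref{teo:cyl} and \ref{teo:threethree} in Section \ref{sec:annuli}. In each of the last two sections, the bounds come first and the examples follow.

\section{Preliminaries}\label{sec:prelim}

We work in the smooth category, rounding corners when needed; in dimension three, this does not affect mapping class groups. All $3$-manifolds are orientable, $\rnbhd X$ is a regular neighborhood of $X$, and $\Sigma:=\partial V$. Mapping class groups include orientation-reversing classes. A \emph{reflection} is an element of $O(4)$ whose fixed set in $\sphere$ is a $2$-sphere.

A non-trivial periodic map of $\Sigma$ is not isotopic to the identity. Hence a finite group that acts on $\pair$, faithfully on $\Sigma$, embeds in $G$.

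\subsection{Kleinian manifolds}
The next statement combines Thurston's hyperbolization theorem \cite{Thu}, the Ahlfors-Bers deformation theory, and Marden's isomorphism theorem \cite{Mar}; see \cite[Chapter $7$]{CanMcC}.

\begin{theorem}\label{teo:kleinian}
Let $M$ be a compact, irreducible, atoroidal $3$-manifold with connected boundary of genus greater than one. Every conformal structure on $\partial M$ is the conformal boundary of a convex cocompact hyperbolic structure on the interior of $M$. If a diffeomorphism of $M$ is conformal or anticonformal on $\partial M$, then it is homotopic, relative to $\partial M$, to an isometry of this structure.
\end{theorem}

\begin{corollary}\label{cor:kleinian}
Let $M$ be as in Theorem \ref{teo:kleinian}.
\begin{enumerate}
\item If a finite group acts on $\partial M$ and each of its elements extends over $M$, then the action extends over $M$.
\item $\pi_1(M)$ contains no $\Z^2$, and no non-trivial element of $\pi_1(M)$ is conjugate to its inverse.
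\end{enumerate}
\end{corollary}
\begin{proof}
For (1), choose an invariant conformal structure. Each element extends to an isometry, and an isometry is determined by its boundary values. For (2), $\pi_1(M)$ is a torsion-free Kleinian group without parabolics, so its abelian subgroups are cyclic. An element conjugating a loxodromic to its inverse swaps the ends of the axis, and so has order two.
\end{proof}

\subsection{Excellent manifolds}
A compact $3$-manifold with non-empty boundary is \emph{excellent} if it is irreducible, $\partial$-irreducible, not a ball, and all its incompressible proper surfaces of zero Euler characteristic are boundary-parallel. Thus $\pair$ is hyperbolic if and only if $E$ is excellent.

\begin{theorem}[{Myers \cite[Theorem $1.1$, Lemma $2.1$]{Mye}}]\label{teo:myers}\hfill
\begin{enumerate}
\item Let $J\neq\emptyset$ be a compact proper $1$-manifold in a compact connected $3$-manifold $M$, meeting each sphere in $\partial M$ at least twice. Then $J$ is homotopic, relative to $\partial J$, to a $1$-manifold with excellent exterior.
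\item Let $M$ be obtained by gluing excellent manifolds $M_1,M_2$ along a compact connected surface $F$ in their boundaries. If $\chi(F)<0$ and no component of $\overline{\partial M_i-F}$, $i=1,2$, is a disk, then $M$ is excellent.
\end{enumerate}
\end{theorem}

We also use Thurston's hyperbolic Dehn surgery theorem and Mostow rigidity, both applied to doubles, together with Waldhausen's theorem \cite[Theorem $7.1$]{Wal}.

\begin{theorem}\label{teo:dehn}
Let $M$ be excellent, with $\partial M$ a genus two surface together with some tori. Then $\MCG(M)$ is finite. Let $M_n$, $n\geq1$, be obtained by filling all the tori, with no slope used for two values of $n$. For large $n$, $M_n$ is hyperbolic with totally geodesic boundary, $\MCG(M_n)$ is its isometry group, and the cores of the fillings are geodesics. Their lengths tend to zero, while the lengths of all other primitive closed geodesics are bounded away from zero.
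\end{theorem}

\subsection{Essential annuli}
Let $\pair$ be irreducible and atoroidal. Recall that $\Sigma$ carries at most three disjoint, non-parallel essential curves, at most one of them separating. If there are three and none separates, they cut $\Sigma$ into two pairs of pants, each bounded by all three curves.

\begin{lemma}\label{lm:torsion}
If $Z\subset\sphere$ is a compact polyhedron, then $H_1(Z)$ is torsion-free.
\end{lemma}
\begin{proof}
Its torsion is that of $H^2(Z)\simeq\tilde H_0(\sphere-Z)$.
\end{proof}

\begin{lemma}\label{lm:separating}
Let $A\subset E$ be an essential annulus.
\begin{enumerate}
\item $A$ is separating if and only if the components of $\partial A$ are parallel in $\Sigma$. In this case $A$ cuts off a solid torus $X_A$ meeting $\Sigma$ in an annulus, and the core of $A$ runs $q\geq2$ times around $X_A$.
\item Some component of $\partial A$ is non-separating in $\Sigma$.
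\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\partial A$ bounds an annulus $B\subset\Sigma$, the closed surface $A\cup B$ separates $\sphere$, so $A$ separates $E$. Conversely, if $A$ separates, then $\partial A$ divides $\Sigma$ into two surfaces, each with two boundary circles and no disk component. Their Euler characteristics are even, non-positive, and add up to $-2$, so one of them is an annulus $B$. The part $X_A$ of $E$ bounded by the torus $A\cup B$ is $\pi_1$-injective in $E$. By Corollary \ref{cor:kleinian}, it is not a non-trivial knot exterior, so it is a solid torus. Since $A$ is incompressible and not boundary-parallel, $q\geq2$.

(2) Otherwise the components of $\partial A$ are parallel, and one of them bounds a once-punctured torus $T\subset\overline{\Sigma-B}$. Then $H_1(X_A\cup T)\simeq\Z^2\oplus\Z_q$, contradicting Lemma \ref{lm:torsion}.
\end{proof}

The JSJ decomposition of $E$ is described in \cite{Wan:jsj} and \cite[Sections $2$ and $3$]{KOW:ann}. We need only the following part.

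\begin{theorem}\label{teo:jsj}
If $\pair$ is also cylindrical, the characteristic annuli of $E$ form a non-empty system of disjoint, non-isotopic essential annuli, which every self-homeomorphism of $E$ preserves up to isotopy. A non-separating essential annulus is either characteristic or is, up to isotopy, the only non-separating essential annulus in $E$.
\end{theorem}

In particular, any two non-separating essential annuli can be isotoped to be disjoint.

\section{Rigidity}\label{sec:rigidity}

\subsection{Nielsen realization}
\begin{lemma}\label{lm:restriction}
If $\pair$ is atoroidal, of any genus greater than one, then the restriction $G\to\MCG(\Sigma)$ is injective.
\end{lemma}
\begin{proof}
An element of the kernel has a representative $f$ that is the identity on $\Sigma$. By Theorem \ref{teo:kleinian}, each of $f\vert_V$, $f\vert_E$ is homotopic, relative to $\Sigma$, to an isometry fixing $\Sigma$ pointwise, that is, to the identity. By \cite[Theorem $7.1$]{Wal}, each is isotopic to the identity relative to $\Sigma$.
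\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:nielsen}]
By Lemma \ref{lm:restriction} and Kerckhoff's theorem \cite{Ker}, $F$ is realized by a group of diffeomorphisms of $\Sigma$. Each of them is isotopic to the restriction of a diffeomorphism of $\pair$, and hence extends over both $V$ and $E$. By Corollary \ref{cor:kleinian}, the action extends over both. Gluing along equivariant collars gives a smooth action of $F$ on $\pair$, which induces the inclusion $F\to G$ by Lemma \ref{lm:restriction}. Finally, a smooth finite group action on $\sphere$ is conjugate to an orthogonal one by Dinkelbach-Leeb \cite{DinLee}.
\end{proof}

\subsection{Action on homology}
From now on $V$ has genus two. When $\pair$ is irreducible and atoroidal, we regard $G$ as a finite subgroup of $O(4)$ preserving $V$. Let $\varrho:G\to GL_2(\Z)$ be the action on $H_1(V)$. The fixed set $\Fix(g)\subset\sphere$ of $g\in G$ is empty or a great sphere, and the Lefschetz formula for periodic maps reads
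\begin{equation}\label{eq:lefschetz}
\chi(\Fix(g)\cap V)=1-\tr\varrho(g).
\end{equation}
At a fixed point on $\Sigma$, the map $g$ fixes the inward normal of $V$, so $\Fix(g)$ is transverse to $\Sigma$.

\begin{lemma}\label{lm:reflection}
If $\tau\in G$ is a reflection, then $\varrho(\tau)=-I$.
\end{lemma}
\begin{proof}
Let $S:=\Fix(\tau)$. The surface $\Sigma$ is the double, along $S\cap\Sigma$, of a connected surface of Euler characteristic $-1$. Hence $S\cap\Sigma$ consists of one or three circles, all essential in $\Sigma$. By irreducibility, no disk component of $S-\Sigma$ lies in $E$. If there is one circle, or there are three nested circles, then $S-\Sigma$ has a disk component on each side of $\Sigma$, which is impossible. Therefore $S\cap V$ consists of three disks, and $\tr\varrho(\tau)=-2$ by \eqref{eq:lefschetz}. As $\varrho(\tau)$ has finite order, it is $-I$.
\end{proof}

\begin{corollary}\label{cor:faithful}
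$\varrho$ is injective.
\end{corollary}
\begin{proof}
If $\varrho(g)=I$, then $\chi(\Fix(g)\cap V)=-1$, so $\Fix(g)$ has dimension at least two. By Lemma \ref{lm:reflection}, $g$ is not a reflection, so $g=1$.
\end{proof}

\section{Symmetry}\label{sec:symmetry}

\subsection{Upper bound}
In this subsection $\pair$ is irreducible and atoroidal. A finite subgroup of $GL_2(\Z)$ is cyclic of order $1,2,3,4,6$ or dihedral of order $4,6,8,12$. Its elements of order $3,4,6$ have trace $-1,0,1$, respectively, and its involutions other than $-I$ have trace $0$. In the dihedral groups of order $8$ and $12$, the central involution is $-I$.

\begin{lemma}\label{lm:orderfour}
An element $r\in G$ of order $4$ reverses orientation. It has two fixed points $\pm p$, exactly one of which lies in $V$.
\end{lemma}
\begin{proof}
By \eqref{eq:lefschetz}, $\chi(\Fix(r)\cap V)=1$ and $\chi(\Fix(r^2)\cap V)=3$. The involution $r^2$ preserves orientation and has a fixed point, so $\Fix(r^2)$ is a circle. The set $\Fix(r)$ is a non-empty great sphere properly contained in this circle, hence a pair of points. Thus the fixed subspace of $r$ in $\R^4$ is a line, and $\det r=-1$.
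\end{proof}

\begin{lemma}\label{lm:eight}
$G$ is not dihedral of order $8$.
\end{lemma}
\begin{proof}
Suppose it is. Let $r$ and $\pm p$ be as in Lemma \ref{lm:orderfour}, and let $t$ be a non-central involution. Replacing $t$ by $rt$ if necessary, we may assume that $t$ reverses orientation. By Lemma \ref{lm:reflection}, $t$ is not a reflection, so its eigenvalues are $1,-1,-1,-1$. On the plane $\Pi:=\ker(r^2+1)\subset\R^4$, the map $r$ is a quarter turn. Since $trt=r^{-1}$, the map $t$ preserves $\Pi$ and is a reflection of this plane. Hence $t=-1$ on $\Pi^\perp$, and $t(p)=-p$. This is impossible, as $t$ preserves $V$ and only one of $\pm p$ lies in $V$.
\end{proof}

\begin{lemma}\label{lm:twelve}
$G$ is not dihedral of order $12$.
\end{lemma}
\begin{proof}
Suppose it is. Let $g$ have order $3$ and let $z$ be the central involution. By \eqref{eq:lefschetz}, $C:=\Fix(g)$ is a circle meeting $V$ in two arcs, and $G$ permutes these arcs. The set $\Fix(zg)\cap V=\Fix(z)\cap C\cap V$ is a union of points and arcs with Euler characteristic $0$, so it is empty. Hence $z$ swaps the two arcs. Replacing a non-central involution $t$ by $zt$ if necessary, we may assume that $t$ preserves each arc. It then has a fixed point on each.

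Let $\Pi\subset\R^4$ be the plane orthogonal to $C$. Since $tgt=g^{-1}$, the map $t$ is a reflection of the plane $\Pi$. By Lemma \ref{lm:reflection}, it does not fix $C$ pointwise. Thus $t$ has exactly two fixed points $\pm p$ on $C$, both in $V$, and $\Fix(t)$ is a great circle through them that meets $\Pi$. By \eqref{eq:lefschetz}, $\Fix(t)\cap V$ is a single arc, so it contains a semicircle $e$ from $p$ to $-p$. The union
\[
\Theta:=e\cup g(e)\cup g^2(e)\subset V
\]
is a theta graph lying in the great $2$-sphere spanned by $\Pi$ and $p$.

The orientation-preserving action of $\langle g,t\rangle$ on $V$ has an invariant handle decomposition \cite{MMZ}. Hence $V$ is a regular neighborhood of an invariant graph $\Gamma$, onto which it deformation retracts equivariantly. The points $\pm p$ are the only fixed points of $\langle g,t\rangle$, so they do not move during the deformation and lie in $\Gamma$. The set $\Fix(t)\cap\Gamma$ is a retract of the arc $\Fix(t)\cap V$, so it is connected and contains $e$. Therefore $\Theta\subset\Gamma$. As $\Gamma$ is connected with first Betti number $2$, it collapses onto $\Theta$. Then $V$ is a regular neighborhood of a planar graph, contradicting irreducibility.
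\end{proof}

\begin{corollary}\label{cor:bound}
$(G,G_+)$ is one of the pairs in \eqref{eq:six} and \eqref{eq:five}.
\end{corollary}
\begin{proof}
By Corollary \ref{cor:faithful} and Lemmas \ref{lm:eight} and \ref{lm:twelve}, $G$ has order $1,2,3,4$ or $6$. The index of $G_+$ is at most two, and the pair $(\Z_4,\Z_4)$ is excluded by Lemma \ref{lm:orderfour}.
\end{proof}

\subsection{Examples: prescribed symmetry}
\begin{definition}\label{def:model}
Let $H<O(4)$ be a finite group without reflections. An \emph{$H$-model} is a graph $\Gamma\subset\sphere$ whose vertices and edges are permuted by $H$, such that
\begin{enumerate}
\item $\Gamma$ is homeomorphic to a theta graph or to a wedge of two circles;
\item $H$ acts freely on the complement of the vertices in $\Gamma$;
\item near each vertex, $\Gamma$ is a union of geodesic rays whose unit tangent vectors add up to zero.
\end{enumerate}
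\end{definition}

An $H$-model is also a model for every subgroup of $H$. We take $\rnbhd\Gamma$ to be the union of small round balls $B_v$ about the vertices $v$ and thin tubes about the edges. The tubes are permuted freely by $H$.

\begin{theorem}\label{teo:construction}
Given an $H$-model $\Gamma$, there are infinitely many hyperbolic handlebody-knots $\pair$ with an action of $H$ that induces an isomorphism
\[
(H,H\cap SO(4))\simeq(G,G_+),
\]
and such that $V$ is equivariantly diffeomorphic to $\rnbhd\Gamma$.
\end{theorem}
\begin{proof}
\textbf{Step $1$: chambers.} The fixed subspace of $h\neq1$ in $\R^4$ has dimension at most two, and by Definition \ref{def:model}(2) it contains none of the rays at the vertices. Hence $\Fix(h)$ lies in a great $2$-sphere that contains none of these rays. Taking all translates of such spheres, we get a non-empty invariant family $S_1,\dots,S_m$ of distinct great $2$-spheres that covers all the sets $\Fix(h)$, $h\neq 1$, and contains no ray.

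A \emph{$k$-chamber} is the closure of a component of $\sphere-(S_1\cup\dots\cup S_k)$. For $k\geq1$, it is a convex $3$-ball. A \emph{face} is a component of some $S_k-\bigcup_{j\neq k}S_j$. An element preserving an $m$-chamber fixes an interior point of it, as one sees by averaging an orbit. Thus $H$ permutes the $m$-chambers freely.

Choose the balls $B_v$ so small that $B_v$ meets only the spheres through $v$. Let $J$ be the part of $\Gamma$ outside their interiors. Outside the balls and the fixed sets, $H$ acts freely with connected quotient. By an isotopy in this quotient, fixing $\partial J$, we may assume that $J$ is transverse to the spheres, misses their pairwise intersections, and meets every face at least three times.

Fix a chiral knot $K$ that no non-trivial periodic diffeomorphism of $\sphere$ preserves. Any hyperbolic knot with trivial symmetry group will do, for instance $9_{32}$ \cite{KodSak}. Let $K'$ be a parallel copy of $K$ with linking number zero. Place $K\cup K'$, together with the annulus between them, in a ball $B$ that lies inside an $m$-chamber and misses $\rnbhd\Gamma$. Let $L$ be the union of the $H$-translates of $K\cup K'$.

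For one $m$-chamber $\Delta$ in each orbit, apply Theorem \ref{teo:myers}(1) to the arcs $J\cap\Delta$ in the manifold obtained from $\Delta$ by removing the balls $B_v$ and $\rnbhd L$. Transport the new arcs to the other chambers by $H$. This replaces $J$ with an invariant system of arcs $J'$ joining the same pairs of endpoints. Let $V_0$ be the union of the balls $B_v$ and an invariant tubular neighborhood of $J'$. It is equivariantly diffeomorphic to $\rnbhd\Gamma$. Let $M$ be the exterior of $V_0\cup\rnbhd L$. By construction, $M\cap\Delta$ is excellent for every $m$-chamber $\Delta$.

\smallskip
\textbf{Step $2$: $M$ is excellent.} We show by downward induction on $k$ that $M\cap R$ is excellent for every $k$-chamber $R$; the case $k=0$ is the claim. A $(k-1)$-chamber $R$ either is a $k$-chamber or is cut by $S_k$ into two $k$-chambers $R_1,R_2$. In the latter case, put $D:=R\cap S_k$ and $F:=M\cap D$. The set $D$ is a disk or a sphere containing a face, so $F$ is connected and $\chi(F)<0$. By Theorem \ref{teo:myers}(2), it suffices to check that
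\[
F_i:=\overline{\partial(M\cap R_i)-F}
\]
has no disk component.

Every edge of $\Gamma$ lies in a cycle, so every meridian of $J'$ is non-trivial in $H_1(M)$. It is therefore enough to show that each component of $F_i$, other than the tori about $L$, contains such a meridian. Let $D_i:=\overline{\partial R_i-D}$. It is empty if $k=1$, and otherwise is a disk containing a face. Apart from the tori, $F_i$ is the union of the following connected pieces:
\begin{itemize}
\item the surface $M\cap D_i$, if $k>1$;
\item the annuli about the arcs of $J'\cap R_i$;
\item the surfaces $M\cap R_i\cap\partial B_v$, for the vertices $v\in R_i$.
\end{itemize}
Pieces of the first two kinds contain meridians. A piece of the third kind meets $M\cap D_i$ if $v\in D_i$. If $v\notin D_i$, then $R_i\cap\partial B_v$ is all of $\partial B_v$ or a hemisphere cut off by $S_k$. By Definition \ref{def:model}(3) and the choice of $S_k$, it contains an endpoint of $J'$, so the piece contains a meridian. This proves the claim.

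\smallskip
\textbf{Step $3$: Dehn filling.} Fill $M$ with slope $1/n$ along $K$, with slope $-1/n$ along $K'$, and with the translates of these slopes along the other components of $L$. Call the result $E_n$. The surgery on $K\cup K'$ is an $n$-fold twist along the annulus between them, so it does not change the ball $B$, relative to its boundary. Hence $E_n\cup V_0$ is a $3$-sphere on which $H$ acts, each element having the same effect on orientation as before. This defines a handlebody-knot with exterior $E_n$. By Theorem \ref{teo:dehn}, it is hyperbolic for large $n$, and infinitely many different ones arise. Its symmetry group $G_n$ contains $H$, and it remains to show that $\vert G_n\vert\leq\vert H\vert$.

On each torus $T\subset\partial M$, write the filling slope as $\mu_T+n\lambda_T$, where $\mu_T$ is the meridian of $L$ and $\lambda_T$ is a suitably oriented longitude. If a mapping class of $M$ sends $\mu_T+n\lambda_T$ to $\pm(\mu_{T'}+n\lambda_{T'})$ for three values of $n$, then two of them have the same sign, and so it sends $\mu_T$ to $\pm\mu_{T'}$. Since $\MCG(M)$ is finite, for large $n$ every mapping class of $M$ that permutes the filling slopes also permutes the meridians.

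By Lemma \ref{lm:restriction} and Theorem \ref{teo:dehn}, $G_n$ acts faithfully on $E_n$ by isometries, and for large $n$ it permutes the cores of the fillings. Thus it acts on $M$, permuting the filling slopes and hence the meridians. This action extends over $\rnbhd L$ so as to preserve $L$, and it extends over $V_0$ by Corollary \ref{cor:kleinian}. We obtain a faithful action of $G_n$ on the original pair $(\sphere,L)$.

By the choice of $K$, its stabilizer is trivial. Suppose $f(K)=h(K')$ with $f\in G_n$ and $h\in H$. Then $h^{-1}f$ carries the slope $1/n$ on $K$ to the slope $-1/n$ on $K'$, so it reverses orientation, contradicting the chirality of $K$. The orbit of $K$ therefore consists of translates $h(K)$, and $\vert G_n\vert\leq\vert H\vert$.
\end{proof}

\subsection{Examples: the eleven pairs}\label{subsec:models}
Write points of $\R^4$ as $(z,x,y)\in\mathbb C\times\R\times\R$, and put
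\[
p:=(0,0,1),\qquad g(z,x,y):=(e^{2\pi i/3}z,x,y),\qquad \iota(z,x,y):=(-z,x,y).
\]
None of the following six groups contains a reflection.
\[
\begin{array}{c|c|c|c|c}
 &H&t(z,x,y)&q&(H,H\cap SO(4))\\ \hline
\mathrm{(a)}&\langle g,t\rangle&(z,-x,-y)&(1,0,0)&(\Z_6,\Z_6)\\
\mathrm{(b)}&\langle g,t\rangle&(\bar z,x,-y)&(1,0,0)&(\Dthree,\Dthree)\\
\mathrm{(c)}&\langle g,t\rangle&(\bar z,-x,-y)&(1,0,0)&(\Dthree,\Z_3)\\
\mathrm{(d)}&\langle t\rangle&(iz,-x,y)&(0,1,0)&(\Z_4,\Z_2)\\
\mathrm{(e)}&\langle \iota,t\rangle&(\bar z,-x,y)&(0,1,0)&(\Z_2^2,\Z_2^2)\\
\mathrm{(f)}&\langle t\rangle&(-z,-x,y)&p&(\Z_2,1)
\end{array}
\]
In each case let $\Gamma$ be the orbit of a generic arc $\alpha$ from $p$ to $q$ that is geodesic near its ends, with the following end directions.

In (a)--(c), $\alpha$ leaves $p$ in the direction $(1,0,0)$ and leaves $q$ in the direction $(0,0,1)$. The stabilizers of $p$ and $q$ are $\langle g\rangle$ and $\langle t\rangle$, so $\Gamma$ is a subdivided theta graph.

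In (d) and (e), $\alpha$ leaves $p$ in the direction $(1+i,1,0)$ and leaves $q$ in the direction $(1,0,0)$. The stabilizers of $p$ and $q$ are $H$ and $\langle\iota\rangle$, so $\Gamma$ is the wedge at $p$ of the loop $\alpha\cup\iota(\alpha)$ and its image under $t$.

In (f), $\alpha$ is a loop, both ends of which leave $p$ in directions with $x>0$, and $\Gamma=\alpha\cup t(\alpha)$.

In every case the unit tangent vectors at each vertex add up to zero, so $\Gamma$ is an $H$-model.

\begin{proof}[Proof of Theorem \ref{teo:main}]
In view of Corollary \ref{cor:bound}, only the realization remains. Theorem \ref{teo:construction} realizes the six pairs in the table. Applied to the subgroup $\langle g\rangle$ in (a), the subgroup $\langle\iota\rangle$ in (e), and the trivial group, it realizes $(\Z_3,\Z_3)$, $(\Z_2,\Z_2)$ and $(1,1)$.

The two remaining pairs are obtained by doubling. Take either $H=\langle g\rangle$ and $B=B_p$ in model (a), or $H=\langle t\rangle$ and $B=B_p\cap\{\operatorname{Re}z\geq0\}$ in model (e). In both cases $B$ is an invariant ball, and $\overline{\rnbhd\Gamma-B}$ is a ball meeting $B$ in three disks. Let $\pair$ be given by Theorem \ref{teo:construction}, and regard $B$ as a subset of $V$. Then $Q:=B\cap\Sigma$ and $\overline{\Sigma-Q}$ are pairs of pants.

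The double of the ball $\overline{\sphere-B}$ is a $3$-sphere with an action of $H\times\Z_2$, where the second factor reverses orientation. The double of $\overline{V-B}$ along the three disks is an invariant genus two handlebody. Its exterior is the double of $E$ along $Q$, which is excellent by Theorem \ref{teo:myers}(2). Its symmetry group contains $H\times\Z_2$, which has order $6$ or $4$, and so equals $H\times\Z_2$ by Corollary \ref{cor:bound}. This realizes $(\Z_6,\Z_3)$ and $(\Z_2^2,\Z_2)$. The exteriors so obtained are Dehn fillings of the double along $Q$ of the manifold $M$ in the preceding proof. That double is also excellent, so infinitely many of them are distinct by Theorem \ref{teo:dehn}.
\end{proof}

\section{Annuli}\label{sec:annuli}

In Sections \ref{subsec:orders} and \ref{subsec:threethree}, $\pair$ is irreducible, atoroidal and cylindrical. Curves in $\Sigma$ are considered up to isotopy.

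\subsection{Symmetries of order three and four}\label{subsec:orders}
There is an equivariant splitting $H_1(\Sigma)\simeq H_1(V)\oplus H_1(E)$, and the linking number makes the two summands dual to each other. By Corollary \ref{cor:faithful}, an element $g\in G$ of order $3$ and an element $r\in G$ of order $4$ therefore satisfy
\begin{equation}\label{eq:polynomials}
1+g+g^2=0,\qquad r^2=-1\qquad\text{on }H_1(\Sigma).
\end{equation}
In particular, neither preserves a non-separating curve.

\begin{lemma}\label{lm:nothree}
$G$ has no element of order $3$.
\end{lemma}
\begin{proof}
Suppose $g$ is one. Let $A$ be a characteristic annulus, and $l$ a non-separating component of $\partial A$, which exists by Lemma \ref{lm:separating}. Orient $l$ and put $l_j:=g^j(l)$, $j=0,1,2$. These curves are distinct, and by Theorem \ref{teo:jsj} they are disjoint, and every boundary curve of a characteristic annulus is one of them. They bound a pair of pants $Q\subset\Sigma$, and $\partial Q=\pm(l_0+l_1+l_2)$ by \eqref{eq:polynomials}.

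\textbf{Case $1$: $A$ is separating.} The three characteristic annuli isotopic to the $g^j(A)$ cut off solid tori $X_j$. These are disjoint, since the annuli $X_j\cap\Sigma$ have distinct cores $l_j$. Each $l_j$ runs $q\geq2$ times around $X_j$. Taking $Q$ to be complementary to these annuli, we get
\[
H_1(Q\cup X_0\cup X_1\cup X_2)\simeq\Z^3/\langle(q,q,q)\rangle,
\]
contradicting Lemma \ref{lm:torsion}.

\textbf{Case $2$: $A$ is non-separating.} Replacing $A$ by a translate, we may assume that it joins $l_0$ to $l_1$. It gives a free homotopy in $E$ from $l_0$ to $l_1^{\epsilon}$, where $\epsilon=\pm1$. Applying $g$ and $g^2$, we see that $l_0$ is freely homotopic to $l_0^{\epsilon^3}$, so $\epsilon=1$ by Corollary \ref{cor:kleinian}. The characteristic annulus $A'$ isotopic to $g(A)$ is disjoint from $A$ and joins $l_1$ to $l_2$, again respecting orientations. Enlarge $Q$ by collars so that it contains $\partial A\cup\partial A'$. Then
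\[
H_1(Q\cup A\cup A')\simeq\Z^2\oplus\big(H_1(Q)/\langle l_0-l_1,\,l_1-l_2\rangle\big)\simeq\Z^2\oplus\Z_3,
\]
again contradicting Lemma \ref{lm:torsion}.
\end{proof}

\begin{lemma}\label{lm:nofour}
If $r\in G$ has order $4$, then every essential annulus $A\subset E$ is separating and is not isotopic to $r(A)$.
\end{lemma}
\begin{proof}
Suppose $A$ is non-separating. By Theorem \ref{teo:jsj}, the boundary curves of all non-separating essential annuli form an $r$-invariant set of at most three disjoint curves. Let $l$ be a non-separating component of $\partial A$. Since $r$ preserves no non-separating curve, the set consists of $l$, $r(l)$, and possibly one separating curve $s$, which is then $r$-invariant. In particular, $r^2$ preserves $l$, and it reverses the orientation of $l$ by \eqref{eq:polynomials}.

By Lemma \ref{lm:separating}, the other component of $\partial A$ is $r(l)$ or $s$. In either case, $r$ sends the free homotopy class of $l$ in $E$ to itself or to its inverse, so $r^2$ fixes this class. Hence $l$ is freely homotopic to its inverse, contradicting Corollary \ref{cor:kleinian}.

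Thus $A$ is separating. By Lemma \ref{lm:separating}, $\partial A$ consists of two copies of a non-separating curve, and $r$ does not preserve this curve.
\end{proof}

\begin{corollary}\label{cor:cyl}
$(G,G_+)$ is one of the pairs in \eqref{eq:six}. If $E$ has a non-separating or a unique essential annulus, then $G\leq\Z_2\times\Z_2$.
\end{corollary}
\begin{proof}
Combine Corollary \ref{cor:bound} with Lemmas \ref{lm:nothree} and \ref{lm:nofour}.
\end{proof}

\subsection{Type $3$-$3$ annuli}\label{subsec:threethree}
An annulus $A\subset E$ is of \emph{type $3$-$3$} if its boundary components $l_1,l_2$ are not parallel in $\Sigma$, bound no disks in $V$, and are disjoint from some essential disk in $V$. This disk cuts $V$ into two solid tori $W_1,W_2$ with $l_i\subset\partial W_i$, and $A$ is essential \cite[Lemmas $2.9$ and $4.1$]{Wan:rig}. The \emph{slope pair} $\{r_1,r_2\}$ consists of the slopes $r_i=p_i/q_i$ of $l_i$ on $W_i\subset\sphere$, written in lowest terms with $q_i>0$.

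\begin{proof}[Proof of Theorem \ref{teo:threethree}]
By Lemma \ref{lm:separating}, $A$ is non-separating, so $G\leq\Z_2\times\Z_2$ by Corollary \ref{cor:cyl}. Orient $l_1,l_2$ so that they are homotopic in $A$. Denote by $\ell$ their linking number and by $c\in H_1(E)$ their common class. As $A$ leaves $W_i$ along the normal direction, $\ell=p_iq_i$, and hence
\[
r_i=\ell/q_i^2,\qquad i=1,2.
\]
The classes $[l_1],[l_2]$ form a basis of $H_1(V;\mathbb Q)$, and $[l_i]$ is $q_i$ times a primitive class in $H_1(V)$. There is nothing more to prove if $\ell=0$, so assume $\ell\neq0$. Then $c\neq0$, since the core of $A$ links $l_1$ non-trivially.

Let $f\in G$. By Theorem \ref{teo:jsj}, the non-separating curve $f(l_i)$ is disjoint from $l_1\cup l_2$. If it is different from both $l_1$ and $l_2$, the three curves bound a pair of pants, and $f_\ast(c)$ is $0$ or $\pm2c$. This is impossible, since $f_\ast$ has finite order. Hence $f(l_i)=\epsilon_i\,l_{\pi(i)}$ for a permutation $\pi$ and signs $\epsilon_i$, and $\epsilon_1=\epsilon_2$ because $f_\ast(c)=\epsilon_ic$.

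It follows that $f(l_1),f(l_2)$ have linking number $\ell\neq0$, so $f$ preserves orientation. If $\pi$ is non-trivial, then $q_1=q_2$, and so $r_1=r_2$. Therefore, when $r_1\neq r_2$, we have $\varrho(G)\subset\{\pm I\}$, and $G\leq\Z_2$ by Corollary \ref{cor:faithful}.
\end{proof}

\subsection{Examples: optimal bounds}
Let $(\sphere,V')$ be hyperbolic, with exterior $E'$. Cut $V'$ along a neighborhood $\rnbhd\disk$ of an essential disk to get a union $W$ of one or two solid tori. We call the two disks $W\cap\rnbhd\disk$ the \emph{scars}. Let $\cA\subset\partial W$ be a union of disjoint annuli that miss the scars, each running at least twice around its solid torus, in one of the following configurations:
\begin{enumerate}
\item[(I)] $W$ is connected and $\cA$ is one annulus;
\item[(II)] $W$ is disconnected and $\cA$ has one annulus on each component;
\item[(III)] $W$ is connected and $\cA$ consists of two annuli that separate the scars.
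\end{enumerate}
The cores of $\cA$ are essential and non-parallel in $\partial V'$. Let $V$ be the union of $\rnbhd\disk$ and a thin collar in $W$ of the annuli $\overline{\partial W-\cA}$. This is a genus two handlebody. The set $X:=\overline{V'-V}$ is a union of solid tori, and $E=E'\cup_{\cA}X$.

\begin{lemma}\label{lm:cabling}
$\pair$ is irreducible and atoroidal, and the components of $\cA$ are essential in $E$. In cases \textup{(I)} and \textup{(II)}, every essential annulus is isotopic to one of them.
\end{lemma}
\begin{proof}
The manifold $E'$ has no essential disk, and every meridian disk of $X$ meets the cores of $\cA$ at least twice. Hence $\cA$ is incompressible and $\partial$-incompressible on both sides, and so is essential in $E$. If $E$ had an essential disk, the usual innermost circle and outermost arc surgeries would give one that misses $\cA$. It would be an essential disk in $E'$, or a meridian disk of $X$ missing $\cA$, and neither exists.

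Let $F\subset E$ be an incompressible torus or an essential annulus, isotoped to meet $\cA$ minimally. Then every component of $F\cap\cA$ is essential in both surfaces. Suppose $F\cap\cA\neq\emptyset$, and let $F_0$ be a component of $F\cap E'$. It is a disk or an incompressible annulus, so it is parallel to a surface $F_0'\subset\partial E'$.

If $F_0$ is a disk, its boundary crosses $\cA$ in two spanning arcs. As the cores of $\cA$ are essential, $F_0'\cap\cA$ is a single rectangle joining these arcs. If $F_0$ is an annulus, it has a boundary circle in a component $A$ of $\cA$. As the cores of $\cA$ are not parallel, $F_0'$ either lies in $A$ or is the union of an annulus in $A$ and an annulus in $\Sigma$. In all cases, pushing $F_0$ across $F_0'$ into $X$ reduces $F\cap\cA$, a contradiction.

Thus $F$ lies in $E'$ or in $X$, neither of which contains an incompressible torus. An annulus $F\subset E'$ is parallel to an annulus in $\partial E'$. Since $F$ is essential in $E$, that annulus contains a component of $\cA$, to which $F$ is then isotopic. An annulus $F\subset X$ is parallel to an annulus in $\partial X$. In cases (I) and (II), each component of $\partial X$ contains only one component of $\cA$, and the same conclusion follows.
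\end{proof}

\begin{lemma}\label{lm:same_group}
Suppose a group $H$ acts on $(\sphere,V')$, maps isomorphically onto $\MCG(\sphere,V')$, and preserves $W$ and $\cA$. In case \textup{(II)}, assume also that it swaps the components of $W$. Then, for an invariant choice of collar, $H\to G$ is injective, and it is an isomorphism in cases \textup{(I)} and \textup{(II)}.
\end{lemma}
\begin{proof}
The group $H$ acts on $\pair$, faithfully on $\Sigma$, so it embeds in $G$. In cases (I) and (II), the system of characteristic annuli is non-empty and $H$-invariant, so it is $\cA$ by Lemma \ref{lm:cabling}. Hence every element of $G$ has a representative $f$ that preserves $\cA$, and therefore preserves $X$ and $V'=V\cup X$. The inclusion $V\to V'$ induces an isomorphism on rational homology, so $\varrho(f)$ is determined by the class of $f$ in $\MCG(\sphere,V')\simeq H$. By Corollary \ref{cor:faithful}, $\vert G\vert\leq\vert H\vert$.
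\end{proof}

By Theorem \ref{teo:construction}, to apply these lemmas it suffices to find invariant $W$ and $\cA$ in $\rnbhd\Gamma$ for the models of Section \ref{subsec:models}. On the boundary of a solid torus we use coordinates $(a,b)\in\R^2/\Z^2$ in which the circles $b=\text{const}$ are meridians. We take the scars to be small, and the annuli to be thin invariant neighborhoods of the curves specified.

\begin{proof}[Proof of Theorem \ref{teo:cyl}]
In view of Corollary \ref{cor:cyl}, only the realization remains.

In model (e), take $\disk=B_p\cap\{\operatorname{Re}z=0\}$. Then $W$ is an invariant solid torus. The involution $t$ has four fixed points on $\partial W$, two of which are the centers of the scars. The involution $\iota t$ acts freely on $W$ and swaps the scars. We may therefore choose coordinates in which
\begin{equation}\label{eq:coordinates}
t(a,b)=(-a,-b),\qquad \iota t(a,b)=(a,b+\tfrac12),
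\end{equation}
and the scars are centered at $(0,0)$ and $(0,\frac12)$. The curve $3a-2b=\frac12$ is invariant, misses the scars, and runs three times around $W$. It gives configuration (I). Applying Theorem \ref{teo:construction} and Lemmas \ref{lm:cabling} and \ref{lm:same_group} to the groups $1$, $\langle\iota\rangle$ and $\langle\iota,t\rangle$, we realize $(1,1)$, $(\Z_2,\Z_2)$ and $(\Z_2^2,\Z_2^2)$, each with a unique essential annulus.

In models (d) and (f), take $\disk=B_p\cap\{x=0\}$. Then $W$ consists of two solid tori, which are swapped by $t$. The stabilizer of one of them is $\langle\iota\rangle$ in (d) and is trivial in (f). In (d), $\iota$ has four fixed points on its boundary, one of which is the center of the scar. We may thus assume that the scar is centered at $(0,0)$ and, in (d), that $\iota(a,b)=(-a,-b)$. The curve $2a-b=\frac12$ and its image under $t$ give an invariant configuration (II). This realizes $(\Z_4,\Z_2)$ and $(\Z_2,1)$.

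Finally, the handlebody-knot $4_1$ in the table of \cite{IKMS} is cylindrical and has $(G,G_+)=(\Z_2^2,\Z_2)$ by Wang \cite{Wan:jsj}; see also \cite[Table $1$]{BPPW}.
\end{proof}

\subsection{Examples: non-uniqueness}\label{subsec:nonunique}
\begin{corollary}
There is an irreducible, atoroidal handlebody-knot with $G=G_+\simeq\Z_2\times\Z_2$ whose exterior contains a type $3$-$3$ annulus with slope pair $\{\ell,\ell\}$, where $\ell$ is even and non-zero.
\end{corollary}
\begin{proof}
Use model (e) with the coordinates \eqref{eq:coordinates}. The two curves $2a-b=\pm\frac14$ have an invariant union, separate the scars, and run twice around $W$. They give configuration (III). By Lemmas \ref{lm:cabling} and \ref{lm:same_group} and Corollary \ref{cor:cyl}, $G=G_+\simeq\Z_2\times\Z_2$.

The disk $\disk$ separates $V$ into two solid tori, and each component $A$ of $\cA$ has one boundary circle on each of them, running once around. Hence $A$ is of type $3$-$3$ with slope pair $\{\ell,\ell\}$, where $\ell$ is the linking number of the components of $\partial A$. These are parallel curves on $\partial W$ of slope $k/2$ for some odd $k$, so $\ell=2k$.
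\end{proof}

\end{document}
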